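# A short proof of the link-homotopy classification of ribbon tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audoux, Bellingeri, Meilhan and Wagner proved that ribbon tubes up to link-homotopy, and welded string links up to self-virtualization, form the group of conjugating automorphisms of the reduced free group. We give an elementary proof based on two moves on words and two short lemmas in group theory. It uses no lower central series, Magnus expansion, tree calculus, broken surface diagrams or Tube map.

## 1. Introduction

### The theorem

Write $a^g=g^{-1}ag$ and $I=[0,1]$. If a group $G$ is normally generated by given elements $x_1,\dots,x_n$, its *reduced group* $RG$ is its largest quotient in which each $x_i$ commutes with all its conjugates [Mi]. Let $F$ be free on $x_1,\dots,x_n$ and put $R=RF$. Let $\operatorname{Aut}_C(R)$ be the group of automorphisms sending each $x_i$ to a conjugate of itself.

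Let $X=B^3\times I$, and fix disjoint coplanar oriented discs $D_1,\dots,D_n$ in the interior of $B^3$. A *ribbon tube* is a union $T$ of $n$ disjoint properly embedded annuli $f(\partial D_i\times I)$, where the *filling* $f:\bigsqcup_i D_i\times I\to X$ is an immersion with two properties.

- It is the inclusion near $D_i\times\partial I$, and elsewhere it avoids $\partial X$.
- Its multiple points form finitely many disjoint transverse double discs. One preimage of each, the *inner disc*, lies in the interior of the source. The other, the *cutting disc*, is properly embedded, with boundary essential in some $\partial D_i\times I$.

Ribbon tubes are multiplied by stacking. A tube is *monotone* if it is transverse to every level $B^3\times\{t\}$. The definitions in [ABMW] are phrased with locally flat maps. Following the sequel [AMW, Introduction], which notes that ribbon surfaces can be smoothed, we take tubes to be smooth. Corners are tacitly rounded and isotopies fix $\partial X$.

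A *link-homotopy* is a continuous homotopy of the annuli, fixed on the boundary, during which distinct annuli stay disjoint. The link-homotopies of [ABMW] are more special, and we call them *narrow*. They stay among ribbon tubes except at finitely many instants. At such an instant one inner disc lies on the lateral boundary of the filling, and one annulus meets itself in a single circle.

Let $G(T)=\pi_1(X\setminus T)$, based in the simply connected set $\partial B^3\times I$. Let $x_i$ and $y_i$ be the loops in $B^3\times\{0\}$ and $B^3\times\{1\}$, respectively, that cross $D_i$ once positively and miss the other discs. Both are meridians of the $i$th annulus, so they are conjugate. Define $\iota_0,\iota_1:R\to RG(T)$ by $\iota_0(x_i)=x_i$ and $\iota_1(x_i)=y_i$.

**Theorem** (Audoux–Bellingeri–Meilhan–Wagner).

**(a)** *The maps $\iota_0,\iota_1$ are isomorphisms. The map $T\mapsto\varphi_T=\iota_0^{-1}\iota_1$ induces an isomorphism from the monoid of ribbon tubes up to narrow link-homotopy onto $\operatorname{Aut}_C(R)$. The same holds for general link-homotopy.*

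**(b)** *Every ribbon tube is narrowly link-homotopic to a monotone one.*

**(c)** *Welded string links up to self-virtualization are classified in the same way by $\operatorname{Aut}_C(R)$, and every class contains a welded pure braid.*

### Earlier proofs

The theorem is due to [ABMW] and extends Habegger and Lin's classification of classical string links [HL]. The last sentence of (a) is from [AMW], which also treats non-ribbon annuli.

Meilhan and Yasuhara [MY, §9] reproved the welded classification using w-trees and Milnor invariants. Audoux and Meilhan [AM] extended the original method of sorted Gauss diagrams to links. Audoux, Meilhan and Yasuhara extended the classification to $k$-reduced groups [AMY1] and to welded graphs [AMY2]. Darné [D] determined the structure of $\operatorname{Aut}_C(R)$.

To my knowledge, the shortest existing route has three stages. One normalizes diagrams as in [AM] or [AMY2]. One then uses nilpotent quotients and the Magnus expansion to handle the invariant. Finally one passes to surfaces through Satoh's Tube map [S].

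### What is new

Only the proof is new. It replaces the earlier tools as follows.

| Step | Earlier tools | Here |
|---|---|---|
| $\varphi_T$ is defined and invertible | Stallings' theorem and nilpotency of $R$ [ABMW, AMY1] | The normal form and Lemma 2 |
| $\varphi_T$ determines the reduced longitudes | Injectivity of the Magnus expansion of $R$, proved with Lyndon or Hall bases in [D, AMY1] | One semidirect product (Lemma 1) |
| Moves realize the relations of $R$ | A diagram computation in [ABMW], reused in [AM] | One extra bead (Proposition 3) |
| Monotone representatives exist | Induction on strands, lifting sequences of moves [ABMW] | Lemma 2 again |
| Words describe surfaces | Broken surface diagrams, removal of wens, and the Tube map [ABMW] | General position of arcs (Lemma 4) |

The plan of reducing to one word per component comes from [ABMW]. Our codes are a notation for the linear welded graphs of [AMY2], and our two moves belong to that calculus. The statements of Lemmas 1 and 2 are known, but I have not seen these proofs of them. Section 4 adapts classical ideas on ribbon presentations [Y, Ma], 1-handles [HK, B] and finger moves [C], and proves what it needs.

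We use van Kampen's theorem, Alexander duality and basic differential topology. For (a) and (b) we quote one further standard fact.

**Generic homotopies** [FQ, §1.6]. *After an arbitrarily small perturbation, a homotopy rel boundary between generic immersions of a compact surface in a smooth 4-manifold is a finite sequence of ambient isotopies, finger moves, Whitney moves and cusp homotopies.*

## 2. Two lemmas on the reduced free group

Let $N_i$ be the normal closure of $x_i$ in $R$. It is abelian. Two facts are immediate from the definition of $R$.

**(U)** An assignment $x_j\mapsto h_j\in H$ extends to a homomorphism $R\to H$ if each $h_j$ lies in an abelian normal subgroup of $H$. In particular, deleting one generator from all words is an endomorphism of $R$.

**(D)** If $g'$ is obtained from $g$ by deleting $x_i$, then $g\in N_i\,g'$, and hence $x_i^g=x_i^{g'}$.

**Lemma 1.** *An element of $R$ that commutes with $x_i$ lies in $N_i$.*

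*Proof.* By (D), it suffices to show that a word in the $x_j$, $j\ne i$, which commutes with $x_i$ is trivial in $R$. Suppose $g$ is a shortest counterexample, and let $x_m$ occur in it. Deleting $x_m$ gives a shorter word that still commutes with $x_i$, and is therefore trivial. So $g$ is a product of conjugates of $x_m^{\pm1}$ by elements of $K=\langle x_j: j\ne i,m\rangle\le R$.

Put $A=N_m$ and form
$$H=(A\times A)\rtimes(K\times\langle t\rangle),\qquad (a,b)^k=(a^k,b^k),\qquad (a,b)^t=(a,ab),$$
where $k\in K$ and $t$ has infinite order. The formula for $t$ defines an automorphism because $A$ is abelian, and it commutes with the action of $K$. Set
$$\theta(x_m)=(x_m,1),\qquad \theta(x_i)=t,\qquad \theta(x_j)=x_j\in K\quad(j\ne i,m).$$
Each of these elements lies in an abelian normal subgroup of $H$:

- For $(x_m,1)$, take $A\times A$.
- For $t$, take $(1\times A)\langle t\rangle$. It is abelian since $t$ fixes $1\times A$. It is normal since $K$ normalizes it and $[A\times A,t]\subseteq 1\times A$.
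- For $x_j$, take $(B\times B)L$, where $B=A\cap N_j$ and $L=K\cap N_j$. It is abelian since $N_j$ is. It is normal since $K$ and $t$ normalize it and $[A,L]\subseteq B$.

By (U), $\theta$ extends to a homomorphism $R\to H$. The form of $g$ gives $\theta(g)=(g,1)$. Since $g$ commutes with $x_i$, we get $(g,1)=(g,1)^t=(g,g)$. Thus $g=1$, a contradiction. ∎

For $h\in\langle x_j:j\ne k\rangle$, let $\chi_k(h)$ be the endomorphism of $R$ that sends $x_k$ to $x_k^h$ and fixes the other generators. Then $\chi_k(h)\chi_k(h')=\chi_k(hh')$. So $\chi_k(h)$ is a product of the *elementary automorphisms* $\chi_k(x_j^{\pm1})$, $j\neq k$.

**Lemma 2.** *If $z_i$ is conjugate to $x_i$ in $R$ for each $i$, then the endomorphism $x_i\mapsto z_i$ is a product of elementary automorphisms. In particular it is invertible.*

*Proof.* Exchange the generators one at a time, as in Steinitz's lemma. By (U) there is an endomorphism $\psi_k$ sending $x_i$ to $z_i$ for $i\le k$ and fixing the other generators. We have $\psi_0=\mathrm{id}$.

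Suppose $\psi_{k-1}$ is a product of elementary automorphisms. It fixes $x_k$, so $\psi_{k-1}^{-1}(z_k)$ is conjugate to $x_k$. By (D) this element equals $x_k^h$ for some $h$ not involving $x_k$. Then $\psi_k=\psi_{k-1}\chi_k(h)$, and the lemma follows by induction. ∎

## 3. Codes

A *code* consists of $n$ rows, the $i$th of the form
$$[x_i]\,u_0\,[a_1]\,u_1\cdots[a_k]\,u_k\qquad(k\ge0).$$
The bracketed symbols are *beads*. All beads in the code have different names. Each $u_r$ is a word, up to free reduction, in these names and their inverses. In Section 4 a bead will be a 3-ball, and a letter will be a passage through that ball.

Two codes are *equivalent* if they are related by the following moves and their inverses.

- **Erase.** Delete a letter $a^{\pm1}$ lying in the same row as the bead $[a]$.
- **Absorb.** If a row contains $[a]\,u\,[b]$ and $b$ does not occur in $u$, remove the bead $[b]$ and substitute $a^u$ for the letter $b$ throughout the code.

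For $w=(w_1,\dots,w_n)\in F^n$, we also write $w$ for the code with rows $[x_i]\,w_i$.

**Proposition 3.** *Every code is equivalent to some $w\in F^n$. If $w,w'\in F^n$ satisfy $x_i^{w_i}=x_i^{w'_i}$ in $R$ for all $i$, then they are equivalent.*

*Proof.* If some row contains $[a]\,u\,[b]$, erase every $b^{\pm1}$ from $u$ and absorb $[b]$. This lowers the number of beads, so induction proves the first claim.

For the second, Lemma 1 shows that $w_i$ and $w_i'$ have the same image in $R/N_i$. The kernel of $F\to R/N_i$ is normally generated by $x_i$ and the words
$$x_j^{gx_j}\,(x_j^g)^{-1}\qquad(j\ne i,\ g\in F).$$
It therefore suffices to insert any of these anywhere in $w_i$, leaving the other rows unchanged. Inserting $x_i$ is an inverse Erase move. For the other words, we may first insert $x_j^g(x_j^g)^{-1}$ freely. It remains to change $w_i=p\,x_j^g\,q$ into $p\,x_j^{gx_j}\,q$.

For $e\in\{0,1\}$, replace rows $i$ and $j$ of $w$ by
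$$[x_i]\;p\,b\,q\qquad\text{and}\qquad[x_j]\;g\,x_j^{e}\;[b]\;g^{-1}w_j,$$
where $b$ is a new name. These two codes differ by one Erase move. Absorb $[b]$ in each. For $e=0$ the result is $w$. For $e=1$ the two rows become
$$[x_i]\;p\,x_j^{gx_j}\,q\qquad\text{and}\qquad[x_j]\;g\,x_j\,g^{-1}w_j.$$
Erasing the letter $x_j$ between $g$ and $g^{-1}$ restores row $j$. ∎

## 4. Codes and ribbon tubes

### The tube of a code

Let $C$ be a code. For small $\delta$, take the *bottom balls* $V_{x_i}=D_i\times[0,\delta]$ and the *top balls* $D_i\times[1-\delta,1]$, oriented as subsets of $D_i\times I$. For every other bead $[a]$, choose an oriented 3-ball $V_a$ in the interior of $X$, so that all the balls are disjoint. Let $\Sigma$ be the union of their boundaries, omitting the open discs in $\partial X$.

The balls are co-oriented, so a generic path in $X\setminus\Sigma$ spells a word as it crosses them. The complement of the balls is simply connected. By van Kampen's theorem, $\pi_1(X\setminus\Sigma)$ is free with one generator per ball, and the reduced word of a path determines its homotopy class rel endpoints.

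Along row $i$, join the boundary of each ball to that of the next, and the last to that of the $i$th top ball. Use disjoint embedded arcs spelling the words $u_0,\dots,u_k$. Thicken them to thin 1-handles $D^2\times I$, attached compatibly with the orientations. Where an arc crosses a ball, its handle meets the ball in a ribbon singularity. The balls and handles are thus the filling of a ribbon tube $T(C)$.

Up to isotopy, $T(C)$ does not depend on the choices:

- Any two choices of the oriented balls, with their attaching points, are ambient isotopic by the disc theorem.
- The words determine the arcs up to homotopy in $X\setminus\Sigma$. By general position, homotopic systems of arcs in a 4-manifold are isotopic.
- A thickening is a field of oriented 2-planes in the rank 3 normal bundle of an arc, prescribed at both ends. This is a path in $S^2$ with given endpoints, so it is unique up to homotopy.

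**Lemma 4.** *Every ribbon tube is isotopic to some $T(C)$. Equivalent codes give narrowly link-homotopic tubes.*

*Proof.* Let $f$ be a filling. Choose small disjoint 3-ball neighbourhoods of the inner discs, missing the cutting discs. Reparametrize each $D_i\times I$ so that these balls are small cylinders around its axis, and the axis is transverse to the cutting discs.

Shrink $D_i\times I$ radially onto the union of these balls, two thin end collars and a thin neighbourhood of the axis. Every double point of $f$ has a preimage in an inner disc, and the moving lateral boundary never meets an inner disc. Its image therefore moves by an isotopy. The final filling consists of disjoint balls joined by thin disjoint handles that cross them transversally. So the final tube is some $T(C)$.

*Absorb is an isotopy.* Let $\gamma$ be the arc from $V_a$ to $V_b$ spelling $u$. Since $b$ does not occur in $u$, we may assume that $\gamma$ does not cross $V_b$. Shrink $V_b$ and slide it back along $\gamma$ until it lies next to $V_a$, dragging the handles with it. This is an ambient isotopy supported away from the boundaries of the other balls. We may therefore keep those balls in their original positions and read off the new words.

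An arc that crossed $V_b$ now runs back along $\gamma$, crosses $V_b$ and returns. So each letter $b^{\pm1}$ becomes $u^{-1}b^{\pm1}u$. The arc from $V_b$ to the next ball acquires the prefix $u$, and the arc from $V_a$ to $V_b$ now crosses nothing. Hence $V_a$, $V_b$ and the handle between them form one embedded ball. Naming this ball $V_a$ gives the code after absorption.

*Erase is a narrow link-homotopy.* Move the crossing close to $\partial V_a$. In suitable local coordinates,
$$V_a=\{s_4=0,\ s_3\le0\},\qquad\text{handle}=\{s_1^2+s_2^2\le\varepsilon^2,\ s_3=\tau\},$$
with $\tau<0$. Push this piece of the handle so that $\tau$ becomes positive. This removes the letter. The surface remains a ribbon tube except at $\tau=0$, when the inner disc lies on $\partial V_a$ and there is one circle of double points. The ball and the handle belong to the same row, so both sheets belong to the same annulus. ∎

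### The group

**Lemma 5.** *For $w\in F^n$, the group $G(T(w))$ is free on $x_1,\dots,x_n$, and $y_i=x_i^{w_i}$.*

*Proof.* Here $\pi_1(X\setminus\Sigma)$ is free on the $x_i$ and $y_i$. In a 4-ball around the $i$th handle, passing from $\Sigma$ to $T(w)$ replaces two trivial discs by a standard annulus. The local group changes from the free group on two meridians to its quotient $\mathbb Z$ in which they are equal. The handle spells $w_i$, so these meridians are $x_i$ and $w_iy_iw_i^{-1}$. Van Kampen's theorem gives
$$G(T(w))=\langle x_1,\dots,x_n,y_1,\dots,y_n\mid x_i=w_iy_iw_i^{-1}\text{ for all }i\rangle.$$
Eliminating the $y_i$ proves the lemma. ∎

**Lemma 6.** *If $T$ and $T'$ are link-homotopic, there is an isomorphism $RG(T)\cong RG(T')$ preserving every $x_i$ and $y_i$.*

*Proof.* Make the homotopy generic. By compactness, distinct annuli stay disjoint. The reduced group is defined equally for immersed annuli $S$, and ambient isotopies preserve it.

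A finger move, Whitney move or cusp homotopy takes place in an interior 4-ball $Q$ that meets only one annulus. Both before and after the move, $S\cap Q$ consists of one or two properly immersed discs. The group $\pi_1(Q\setminus S)$ is generated by meridians of that annulus, so its image in $RG(S)$ is abelian. When computing $RG(S)$ by van Kampen's theorem, we may therefore replace $\pi_1(Q\setminus S)$ by $H_1(Q\setminus S)$.

By Alexander duality, $H_1(\partial Q\setminus S)\to H_1(Q\setminus S)$ is an isomorphism: both groups are free abelian on one meridian per disc. So the computation depends only on the part of $S$ outside the interior of $Q$, which the move does not change. ∎

## 5. Proof of (a) and (b)

*The invariant.* By Lemma 4 and Proposition 3, any ribbon tube $T$ is narrowly link-homotopic to some $T(w)$ with $w\in F^n$. By Lemmas 5 and 6, $\iota_0$ is an isomorphism, $\varphi_T$ is invariant under all link-homotopies, and
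$$\varphi_T(x_i)=x_i^{w_i}.\tag{$*$}$$
By Lemma 2, $\varphi_T\in\operatorname{Aut}_C(R)$. Hence $\iota_1=\iota_0\varphi_T$ is also an isomorphism.

*Bijectivity.* The words $w_i$ can be chosen arbitrarily, so $(*)$ shows that $\varphi$ is surjective. If $\varphi_{T(w)}=\varphi_{T(w')}$, then $w$ and $w'$ are equivalent by $(*)$ and Proposition 3. By Lemma 4 their tubes are narrowly link-homotopic. So $\varphi$ is injective, for either notion of link-homotopy.

*Products.* Stack $T'$ on top of $T$, and identify the reduced group of the result with $R$ by $\iota_0$. The meridians at the middle level are the elements $\varphi_T(x_j)$. The $i$th top meridian is the word $\varphi_{T'}(x_i)$ evaluated at these elements. Hence $\varphi_{TT'}=\varphi_T\varphi_{T'}$, which proves (a).

*Monotone representatives.* Shrink $D_k$, pass it once through $D_j$, and return it to its place, keeping it parallel to itself throughout. The trace of this motion fills a monotone tube and has a single ribbon singularity. Its code has $w_k=x_j^{\pm1}$ and all other words trivial, the sign depending on the direction of passage. So every elementary automorphism comes from a monotone tube. Products of monotone tubes are monotone, so (b) follows from Lemma 2 and (a). ∎

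## 6. Proof of (c)

A welded string link is represented by a Gauss diagram: $n$ oriented intervals, with a signed arrow from the overpass to the underpass of each classical crossing. Diagrams are taken up to the Reidemeister moves R1, R2, R3 and the exchange of adjacent tails. Self-virtualization deletes an arrow with both ends on one interval.

The Wirtinger group has a generator for each segment into which the heads cut the intervals. A head of sign $\epsilon$, whose tail lies on a segment $c$, imposes the relation $a_+=a_-^{c^\epsilon}$ between the segments after and before it. Let $x_i$ and $y_i$ be the first and last segments of the $i$th interval. The group, with these elements, is invariant under the welded moves by the usual Wirtinger check [K, S]. We verify the analogues of Lemmas 4–6.

*Lemma 4.* Read each row of a code as an interval. A letter $a^\epsilon$ is the head of an arrow of sign $\epsilon$ whose tail lies at the bead $[a]$. The order of the tails at a bead is irrelevant, and free reduction is R2. Every diagram arises in this way: give each tail its own bead. Erase is self-virtualization.

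For Absorb, we use R3 in the form where a strand slides over a crossing. Suppose two arrows of equal sign have adjacent tails, and the two ends of a third arrow lie just after their two heads. Then both ends may be moved to just before those heads.

Given $[a]\,u\,[b]$, take an arrow $\alpha$ with tail at $[b]$. Its head is not in $u$. Put its tail just after the last letter $c$ of $u$, and insert $c^{-1}c$ just before its head by R2. Now R3 moves the tail back across $c$, and changes $c^{-1}c\,\alpha$ into $c^{-1}\alpha\,c$ at the head. Repeating this along $u$ brings the tail to $[a]$ and replaces $b^\epsilon$ by $u^{-1}a^\epsilon u$. Doing so for every tail at $[b]$ is the Absorb move.

*Lemma 5.* In the diagram of $w\in F^n$, all tails lie on the segments $x_j$. The relations merely define the other segments in turn. So the group is $F$, and $y_i=x_i^{w_i}$.

*Lemma 6.* With or without a given self-arrow, the segments of its interval are conjugate, and so commute in the reduced group. The relation at its head is therefore equivalent to $a_+=a_-$. So deleting the arrow preserves the reduced group and the elements $x_i,y_i$.

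Section 5 now applies word for word, with each elementary automorphism realized by a single horizontal arrow. Products of these are welded pure braids. ∎
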